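# The largest nilpotent orbit meeting a centralizer: Panyushev's problems for orthogonal and symplectic Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nilpotent element $x$ of a semisimple Lie algebra, let $\mathcal D(x)$ be the largest nilpotent orbit meeting the centralizer of $x$. Panyushev asked for a description of $\mathcal D$ in terms of partitions, and whether $\mathcal D$ is idempotent. Both answers were known in type A. We compute $\mathcal D$ for every nilpotent orbit in types B, C and D, and prove that it is idempotent.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of characteristic $0$. The nilpotent elements commuting with a nilpotent $x\in\mathfrak g$ form an irreducible variety, so a unique orbit $\mathcal D(x)$ meets it densely. Panyushev [Pa] calls $x$ *self-large* if $x\in\mathcal D(x)$. His Problem 1 asks for an explicit description of $\mathcal D$. His Problem 2 asks whether $\mathcal D(x)$ is always self-large.

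**Previous results.** In type A, Košir and Oblak [KO] proved idempotence, and remarked that the other types appear to need different methods. Oblak [Ob] found the largest part of $\mathcal D(x)$, and she conjectured a recursion for the others. Iarrobino and Khatami [IK] proved one inequality, and Basili [Ba] proved the conjecture. Irving, Košir and Mastnak [IKM] gave a second recursion and determined the fibres of $\mathcal D$. See [Ko] for a 2026 survey.

In arbitrary type, Panyushev [Pa, Thm. 2.1] proved that $x$ is self-large if and only if, in the Dynkin grading, its centralizer is toral in degree $0$ and zero in degree $1$. I know of no earlier solution of either problem in types B, C or D. We solve both in these types. The exceptional algebras are not treated.

### 1.1. The algorithm

Put $\kappa=1$ for $\mathfrak{so}(V)$ and $\kappa=-1$ for $\mathfrak{sp}(V)$. Let $P$ be the Jordan type of $x$. A size $p$ is *good* if $(-1)^p=-\kappa$, and *bad* otherwise. Bad sizes have even multiplicity in $P$.

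**The graph $\Gamma$.** Each size $p$ of multiplicity $m>0$ gives a *main* vertex $\alpha$ of size $p_\alpha=p$ and length $f_\alpha=m$, with one exception. If $p$ is good and $m$ is even, the main vertex has length $m-1$, and we add a *spare* vertex of size $p$ and length $1$. These two vertices are *twins*. In all cases $(-1)^{p_\alpha+f_\alpha}=\kappa$.

Number the spares $1,\dots,s$ by decreasing size, and let $s(p)$ count those of size $>p$. "Above" and "upward" refer to larger sizes. The forest $\Gamma$ has:

- *short* edges between main vertices whose sizes differ by $1$;
- a *short* edge from each spare of size $p$ to the vertex of size $p-1$, if there is one;
- *long* edges between bad vertices of sizes $p+1$ and $p-1$, when $p$ does not occur in $P$.

**Tilings.** A *tile* is a vertex (a monomer) or an edge (a dimer), labelled by a monomial:

- any vertex may carry $\lambda^{f_\alpha}$, and is then called *bare*;
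- a good vertex may instead carry $t$, and a bad vertex $t\lambda$ or $t^2$;
- a short edge carries $t$, and a long edge $t^2$.

A *tiling* is a partition of the vertex set into tiles. If a set $S$ of tiles has product $t^{w}\lambda^{a}$, its *weight* is $w(S)=w$, its *cost* is $|S|_n=nw+a$, and its *degree* is $|S|_1$. Write $S^{>p}$ and $S^{<p}$ for the tiles lying entirely above or entirely below size $p$.

To break ties, fix $\mathbb Q$-linearly independent real numbers
$$\varepsilon(c)=\theta(c)-\Omega^2\,[c\text{ carries }t\lambda]+\Omega\,[c\text{ is a dimer containing a spare}],$$
where $0<\theta(c)<1$ and $\Omega$ is large. We extend $\varepsilon$ additively and treat its values as infinitesimals.

**Steps.** Take the lower convex hull of the points $(w,\,a+\varepsilon(S))$ of all tilings $S$. Start at the all-bare tiling $S_0$ and follow the edges whose slope, up to an infinitesimal, is $-n$ with $n>1$. This gives *steps* $S_0\to S_1\to\dots\to S_*$. By Lemma 1, each step has integral $n$ and raises the weight by $1$ or $2$. It also has a *pivot*: a vertex of length $\ge2$ that ceases to be bare. Choose one.

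**Indices.** A step $S\to S'$ contributes $w(S')-w(S)$ *heavy* indices. To each we attach the step's $n$, the tiling $S$ and the pivot $\alpha$. A monomer $t^w\lambda^a$ of $S_*$ contributes $a$ *light* indices. To each we attach $n=1$, the tiling $S=S_*$ and the monomer's vertex $\alpha$. There are $r=|S_*|_1$ indices in all.

For an index $i$, let $p=p_\alpha$, let $c$ be the tile of $S$ at $\alpha$, and put
$$n_i=n,\qquad \rho_i=n(p-1)+|c|_n+2\,|S^{>p}|_n-2s(p).\tag{1}$$
If the $j$-th spare has size $p$, put $\delta_j=1+|S_*^{>p}|_1$.

For a set $I$ of indices, put $o(I)=0$ if $\kappa=-1$. If $\kappa=1$, let $o(I)$ be the number of even integers occurring an odd number of times among the $n_i$, $i\in I$.

**Theorem A.** *Write $\mathcal D(P)=(q_1\ge q_2\ge\cdots)$. Then $q_k=0$ for $k>r$, and for $1\le k\le r$,*
$$q_1+\dots+q_k=\max_{|I|=k}\Big(\sum_{i\in I}\rho_i-2\sum_{\substack{i,i'\in I\\ i<i'}}\min(n_i,n_{i'})-o(I)\Big)+2\sum_{j=1}^s(k-\delta_j)_+ .$$

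**Theorem B.** *The image of $\mathcal D$ consists exactly of the partitions whose parts are all good and have multiplicity at most $2$. Moreover, $\mathcal D\circ\mathcal D=\mathcal D$.*

| $\mathfrak g$ | $P$ | $(n_i,\rho_i)$ | $\delta_j$ | $\mathcal D(P)$ |
|---|---|---|---|---|
| $\mathfrak{sp}_{12}$ | $(3,3,3,3)$ | $(3,10),(1,4)$ | none | $(10,2)$ |
| $\mathfrak{so}_{12}$ | $(4,4,2,2)$ | $(2,8),(2,8)$ | none | $(7,5)$ |
| $\mathfrak{so}_{15}$ | $(4,4,3,2,2)$ | $(3,11),(1,5),(1,5)$ | none | $(11,3,1)$ |
| $\mathfrak{so}_{9}$ | $(3,3,1,1,1)$ | $(3,5),(1,3),(1,3)$ | $1$ | $(5,3,1)$ |

### 1.2. The method

The recursion of [IKM] is descending: it restricts a generic commuting pair $(x,y)$ to $\operatorname{im}y$. In our setting this destroys genericity. For example, Theorem A gives $\mathcal D(5,5,3,3)=(10,6)$ in $\mathfrak{sp}_{16}$. On the orthogonal space $\operatorname{im}y$, the operator $x$ has type $(5,3,3,3)$ and $y$ has type $(9,5)$, whereas $\mathcal D(5,3,3,3)=(11,3)$.

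The strategy has a parallel in Bonnel's work on Aubert duality [Bo]. There a descending algorithm leaves the tempered class, and is replaced by an ascending one that stays inside it and extends a chain of segments at each step. Our steps likewise build the answer upward, each by modifying a chain of neighbouring parts, while $P$ stays fixed. No result of [Bo] is used. We borrow the use of lattices on spectral curves [KL] and of optimal assignments in eigenvalue perturbation [ABG].

## 2. Combinatorial lemmas

**Lemma 1.** *Let $S\to S'$ be a step.*

(a) *No other tiling lies on this edge of the hull. The tilings $S,S'$ differ at one vertex or along one alternating path.*

(b) *No vertex becomes bare, and a pivot exists.*

(c) *Either the weight rises by $1$ and $n$ is odd, or it rises by $2$ and $n$ is even. In the second case the vertices that cease to be bare are two bad vertices of length $n$.*

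(d) *In each of $S_0,\dots,S_*$, a spare that is not bare lies in a dimer, and its twin is matched upward.*

*Proof.* (a) Suppose $S''$ lay between $S$ and $S'$. By independence of the $\varepsilon(c)$, the vector $1_{S''}-1_S$ would be a positive multiple of $1_{S'}-1_{S''}$. Any tile of $S''\setminus S$ contradicts this. If the symmetric difference of $S,S'$ had several components, switching only one would give a third tiling on the edge.

(b), (c) Let $\Delta w\ge1$ be the rise in weight, and $\Delta a=n\Delta w\ge2$ the drop in the exponent of $\lambda$. The degree of every tiling has the parity of the number of good vertices, so $\Delta a\equiv\Delta w\pmod 2$. No monomer $t^2$ occurs, since $t\lambda$ is cheaper. The case of one vertex is now clear.

Consider a path. Short edges join good vertices to bad ones, so the long edges of the path belong alternately to $S$ and $S'$. Let $L\in\{0,\pm1\}$ be the number in $S'$ minus the number in $S$.

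Suppose $L=1$ and an end $\beta$ is bare in $S$. The first long edge after $\beta$ belongs to $S'$, so $\beta$ is bad. Switch the path from $\beta$ up to the first vertex of that edge, and put $t\lambda$ on that vertex. This raises $w$ by $1$, lowers $a$ by $f_\beta-1$, and adds a tile $t\lambda$. By the tie-breaking rule,
$$f_\beta-1<n,\quad\text{provided $S'$ has no more tiles $t\lambda$ than $S$.}\tag{2}$$

If both ends carry monomers in $S$, then $\Delta w$ is $1+L$ minus their weights. If $\Delta w=1$, then $\Delta a\ge3$, so one end is a pivot. If $\Delta w=2$, then $L=1$ and both ends are bare. Their lengths sum to $2n$, so by (2) both equal $n$.

Otherwise one end $\beta$ carries a monomer in $S$, and the other end $\gamma$ carries one in $S'$. Since $\Delta a\ge2$, the vertex $\beta$ is a pivot. Here $\Delta w$ is $L$ plus the weight of the monomer at $\gamma$. If $L=1$, the path has an odd number of short edges, so $\gamma$ is good. Whether $\gamma$ is bare or carries $t$, we get $n\le f_\beta-1$, contradicting (2). Hence $L=0$, $\Delta w=1$, and $\gamma$ is not bare.

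(d) On a spare, $\lambda$ is cheaper than $t$. If the spare is matched and its twin is a monomer, we improve the tiling by giving the dimer to the twin and making the spare bare. ∎

The two indices of a step with even $n$ form an *even pair*. By (1), their common value $\rho_i$ is even.

**Lemma 2.** *Let $S$ be one of $S_0,\dots,S_*$, with a monomer at a main vertex $\alpha$ of size $p$. Then $2w(S^{<p})\le p$. The inequality is strict if $\alpha$ is bad, or if $\alpha$ is bare of length $\ge2$.*

*Proof.* The tiling $S$ minimizes the cost for some $n>1$. By Lemma 1(d), its tiles of positive weight form blocks occupying disjoint intervals of sizes. There are three kinds:

- a monomer, with one size and weight $1$;
- a short dimer of main vertices, with two sizes and weight $1$;
- a long dimer, or two dimers through twins, with three sizes and weight $2$.

Call the first and third kinds *odd*. An odd block can release either end vertex. Deleting a monomer saves at least $n$. A block of three sizes releases a bad vertex and saves $n-1$: retile the remainder by $t\lambda$, or by a short dimer and a bare spare.

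A run of adjacent blocks contains at most one odd block. Otherwise, take two successive odd blocks, release their facing ends, and retile the interval between these ends with one more short dimer. One released vertex is good, so the total saving is at least $n+(n-1)-n>0$.

Thus twice the weight of a run is at most its number of sizes plus one. The runs of $S^{<p}$ lie in $[1,p-1]$, which gives $2w(S^{<p})\le p$.

Equality forces a run that ends at $p-1$ and contains an odd block. If $\alpha$ carries $t\lambda$, this contradicts what we just proved. If $\alpha$ is bare, release the upper end of that block and retile up to $\alpha$. This saves at least $f_\alpha-1$. ∎

Put $d(\alpha,\beta)=|p_\alpha-p_\beta|$ if the sizes differ, and $d(\alpha,\beta)=2$ if they agree. A *loose tiling* of a vertex set $X$ may use any pair as a dimer, with monomial $t^{d(\alpha,\beta)}$. Let $m_n(X)$ be the least cost of a loose tiling. Write $X_{\ge p}$ for the vertices of $X$ of size at least $p$.

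**Lemma 3.**

(a) *For $n\ge1$, the minimum $m_n(\Gamma)$ is attained by a tiling.*

(b) *If the $j$-th spare has size $p$, then $m_1(\Gamma_{\ge p})\ge\delta_j+1$. Also $\delta_{j+1}\ge\delta_j+2$ and $r\ge\delta_s+1$.*

(c) *For good $p$, we have $m_1(X)\ge m_1(X_{\ge p})+\#\{\text{good vertices of }X\text{ below }p\}$.*

*Proof.* Any dimer that is neither good–bad with $d=1$ nor bad–bad with $d=2$ can be replaced, at no extra cost, by monomers $t$ on good vertices and $t^2$ on bad ones. Assume this done.

(a) If a bad–bad dimer jumps over a main vertex, that vertex is a monomer. Replace these two tiles by a short dimer and $t\lambda$. If a spare is matched upward, exchange the roles of the twins, making the spare bare if it becomes a monomer. Neither change raises the cost.

(b) Let $U$ consist of the vertices above $p$ and the main vertex of size $p$. If that vertex is matched downward in $S_*$, give its dimer to the spare and put $t$ on it. In every case we obtain a tiling of minimal degree whose restriction to $U$ has degree $\delta_j$. Hence $m_1(U)=\delta_j$.

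Now apply (a) to the parts $\ge p$ of $P$, where the $j$-th spare is isolated. This gives the first inequality. The others hold because twins lie in distinct tiles of $S_*$, each of positive degree.

(c) Replace a dimer straddling the boundary by $t$ or $t^2$ on its upper vertex. The good vertices below $p$ lie in distinct tiles, all entirely below $p$. ∎

## 3. Commuting pairs as pencils

Put $O=\Bbbk[[t]]$, $K=\Bbbk((t))$, $R=\Bbbk[[t,\lambda]]$, $\mathfrak m=(t,\lambda)$ and $\tau=\sqrt t$. A bar denotes $(t,\lambda)\mapsto(-t,-\lambda)$. A matrix $Z$ is *hermitian* if $\bar Z^T=\kappa Z$. Write $\operatorname{ord}$ for the $\lambda$-adic order, and $\operatorname{ord}_n$ for the order in which $t$ has weight $n$ and $\lambda$ has weight $1$.

Let $\Lambda$ be the free $O$-module with basis $e_{\alpha,a}$, where $1\le a\le f_\alpha$. Give $e_{\alpha,a}$ the size $p_\alpha$, put $e_\alpha=e_{\alpha,1}$, and let $\Theta=\operatorname{diag}(\tau^{\rm size})$.

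Let $A_0^{-1}$ be block diagonal, with entries $(-1)^{a-1}t^{-p_\alpha}$ in positions $(a,f_\alpha+1-a)$ of block $\alpha$. Let $Y_0$ be the nilpotent shift $e_{\alpha,a}\mapsto e_{\alpha,a+1}$. Then $Z_0=(\lambda-Y_0)A_0$ is hermitian.

Consider hermitian pencils $Z=\lambda A-A'$, with $A,A'$ polynomial in $t$ of degree at most a fixed large bound. Call $Z$ *admissible* if each entry of $\Theta^{-1}(Z-Z_0)\Theta^{-1}$ in block $(\alpha,\beta)$ lies in $\tau^{d(\alpha,\beta)}R$. Admissible pencils form an affine space.

For such a pencil put
$$h(v,v')=\bar v^TA^{-1}v',\qquad Y=A'A^{-1}.$$
The $h$-dual of $\Lambda$ is $A\Lambda=\Theta^2\Lambda$. The operator $Y$ is skew-adjoint and preserves $\Lambda$. Modulo $t$ it is block triangular with the same diagonal blocks as $Y_0$.

Thus $V=\Lambda/A\Lambda$ carries the nondegenerate $\kappa$-symmetric form $\operatorname{Res}_t h$. The operators $x=t$ and $y=Y$ on $V$ are commuting, nilpotent and skew-adjoint, and $x$ has type $P$.

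The reductive centralizer of $x$ is a product of orthogonal groups for good sizes and symplectic groups for bad sizes [CM], and $Y_0$ induces a regular nilpotent $y_0$ in its Lie algebra. Pencils with $A=A_0$ give every element of $y_0$ plus the nilpotent radical: lift the element to $\Lambda$ and take its skew-adjoint part. Hence **a generic admissible pencil gives $y$ of type $\mathcal D(P)$.**

In $\Theta^{-1}Z\Theta^{-1}$, the block complementary to the vectors $e_\alpha$ is invertible, as it is for $Z_0$. Its Schur complement $M$ is indexed by the vertices. The matrix $\Theta M\Theta$ is hermitian, and
$$M_{\alpha\beta}-[\alpha=\beta]\,\lambda^{f_\alpha}\in\tau^{d(\alpha,\beta)}R.$$
The determinant $F=\det M$ is a unit times $\det(\lambda-Y)$. Block inversion gives
$$\Theta Z^{-1}\Theta=CM^{-1}C'+C'',\tag{3}$$
where an entry of $C$, $C'$ or $C''$ between sizes $p,p'$ lies in $\tau^{|p-p'|}R$. The submatrix of (3) on the $e_\alpha$ is $M^{-1}$. With $\lambda$ acting as $Y$, the $R$-module $\Lambda$ is generated by the $e_\alpha$, with the columns of $\Theta M\Theta^{-1}$ as relations.

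Let $1$ and $z$ denote the main vertices of largest and smallest size. Put $N_\alpha=\tau^{p_z-p_\alpha}\operatorname{adj}(M)_{z\alpha}\in R$, and let $F(X)$ be the principal minor of $M$ on $X$.

**Lemma 4.**

(a) *For $n\ge1$, we have $\operatorname{ord}_nF(X)\ge m_n(X)$.*

(b) *We have $N_1\in\mathfrak m^s$. If $\alpha$ is the $j$-th spare, then $N_\alpha\in\mathfrak m^{\delta_j+s-j}$.*

*Proof.* (a) Expand the minor in cycles. Fixed points and transpositions have order at least the cost of a suitable tile. For bad diagonal entries, this uses that they are invariant under the bar.

For a longer cycle, let $c$ be half the sum of $d$ over its edges. Its term is divisible by $t^c$. Call the cycle *exceptional* if it has odd length and every edge is good–bad with $d=1$ or bad–bad with $d=2$. We claim:

$(*)$ The vertices of the cycle have a loose tiling of cost at most $nc$, or at most $nc+1$ if the cycle is exceptional.

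For even length, take the cheaper alternating matching. For odd length, let $c-\sigma_\gamma$ be the weight of the matching along the cycle that omits $\gamma$. For neighbours, $\sigma_\gamma+\sigma_{\gamma'}=d(\gamma,\gamma')$.

If some good vertex has $\sigma_\gamma\ge1$, or some bad vertex has $\sigma_\gamma\ge2$, complete its matching by $t$ or $t^2$. Otherwise the cycle is exceptional, and some bad vertex has $\sigma_\gamma=1$. Complete by $t\lambda$. This proves $(*)$.

An exceptional cycle with $g$ good vertices has $c-g$ bad–bad edges, and this number is odd. The sum of its term and the reversed term is multiplied by $(-1)^g$ under the bar. This sum therefore lies in $t^c\mathfrak m$, which proves (a).

(b) Expand the cofactor as a sum over paths $\Pi$ from $\alpha$ to $z$, each multiplied by the principal minor on the complement $X$ of $\Pi$. Let $\nu$ be the total upward displacement of $\Pi$ plus its number of steps between twins. By (a), the corresponding term of $N_\alpha$ lies in $\mathfrak m^{\nu+m_1(X)}$.

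If $\Pi$ contains both twins of size $p'$, it steps between them, or crosses $[p'-1,p']$ or $[p',p'+1]$ upward. Each such pair of twins thus contributes separately to $\nu$. Every other pair leaves a good vertex in $X$. Lemma 3(c), with $p$ large, now gives $N_1\in\mathfrak m^s$.

Let $\alpha$ be the $j$-th spare, of size $p$. Let $\nu^+$ be the part of $\nu$ coming from sizes in $[p-1,\infty)$. Close up the vertices of $\Pi_{\ge p}$, in their order, to a cycle. Either $c\le\nu^+$, or the closing edge joins twins and $c\le\nu^++1$. In the second case the cycle is not exceptional. So $(*)$ gives $m_1(\Pi_{\ge p})\le\nu^++1$, which also holds when there are only one or two vertices.

Lemma 3(b) now gives $\nu^++m_1(X_{\ge p})\ge\delta_j$. By Lemma 3(c) and the count above, the $s-j$ lower pairs of twins contribute at least $s-j$ more. ∎

## 4. Regular pencils

Write $e'_j$ for the vector of the $j$-th spare. Call an admissible pencil *regular* if:

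- **(R1)** $F$ is a unit times $\prod_{i=1}^r(t-t_i(\lambda))$, where $t_i\in\Bbbk[[\lambda]]$, $\operatorname{ord}t_i=n_i$, and $\operatorname{ord}(t_i-t_{i'})=\min(n_i,n_{i'})$ for $i\ne i'$;
- **(R2)** $\operatorname{ord}N_1(t_i,\lambda)=s$ for every $i$;
- **(R3)** the vectors $t^ae_1$ for $0\le a<r-s$, together with $e'_1,\dots,e'_s$, form a $\Bbbk[[\lambda]]$-basis of $\Lambda$.

Regularity is an open condition. By Lemmas 3(a) and 4(a), (R1) says that $F$ has the lowest possible Newton polygon, with separable edge polynomials. Given (R1), condition (R2) is open by Lemma 4(b), and (R3) by Nakayama's lemma. We construct a regular pencil in §5.

For a regular pencil, $E=\Lambda\otimes K$ is a sum of lines $E_i$ over $\Bbbk((\lambda))$, with $t$ acting on $E_i$ as $t_i$. Let $\langle\ ,\ \rangle$ be the $\Bbbk((\lambda))$-valued sesquilinear form with $\operatorname{Res}_\lambda\langle\ ,\ \rangle=\operatorname{Res}_th$. The dual of $\Lambda$ for this form is again $A\Lambda$. So $y$ has at most $r$ Jordan blocks, and the Smith normal form gives:

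> The sum of the $k$ largest Jordan blocks of $y$ is the largest pole order of a $k\times k$ determinant $\det\langle v_a,v'_b\rangle$ with $v_a,v'_b\in\Lambda$.

Write $\operatorname{Res}_i$ for the residue in $t$ at $t=t_i(\lambda)$. The spectral projectors of $Y$ are the residues in $\lambda$ of $(\lambda-Y)^{-1}$, and $F_\lambda=-t_i'F_t$ on the $i$-th branch. Hence, for $\beta\in\Bbbk((\lambda))$ and the component $v'_i\in E_i$ of $v'$,
$$h(v,\beta v'_i)=-\operatorname{Tr}\big(\beta\,\bar v^T\operatorname{Res}_i(Z^{-1})\,v'/t_i'\big).\tag{4}$$
The trace is from $\Bbbk((\lambda))$ to $K$, embedded by $t\mapsto t_i$. Taking residues gives $\langle v,v'_i\rangle=-\operatorname{Res}_i(\bar v^TZ^{-1}v')$.

With $v=e_z$, this shows that every component of $e_1$ is nonzero and that $e_\alpha=(N_\alpha/N_1)e_1$.

Put $u=t/\lambda$ and $u_i=t_i/\lambda$, and let $B$ be the ring $\Bbbk[[\lambda]][u]$ acting on $E$. By (R2), $N_1/\lambda^s$ is a unit of $B$. Lemma 4(b) therefore gives
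$$t^ae_1\in\lambda^aBe_1,\qquad e'_j\in\lambda^{\delta_j-j}Be_1.\tag{5}$$

Fix $k$, and let $j$ be the number of $\delta$'s smaller than $k$. By Lemma 3(b), the $k$ smallest exponents in (5) are $0,\dots,k-j-1$ and $\delta_1-1,\dots,\delta_j-j$. Their sum is
$$a_k=\binom k2-\sum_{j'=1}^s(k-\delta_{j'})_+ .$$

Put $g_i=-\operatorname{Res}_i\big(t^{-p_1}(M^{-1})_{11}\big)$. For $\chi,\chi'\in B$,
$$\langle\chi e_1,\chi'e_1\rangle=\sum_ig_i\,\bar\chi(u_i)\,\chi'(u_i).\tag{6}$$
Define $\bar\imath$ by $t_{\bar\imath}(\lambda)=-t_i(-\lambda)$. Hermitian symmetry gives
$$u_{\bar\imath}(\lambda)=u_i(-\lambda),\qquad g_{\bar\imath}(\lambda)=-\kappa\, g_i(-\lambda).\tag{7}$$

Finally, set
$$W(I)=\sum_{i\in I}\rho_i-2\sum_{\substack{i,i'\in I\\ i<i'}}\big(\min(n_i,n_{i'})-1\big)-o(I),\qquad W_k=\max_{|I|=k}W(I).$$
Theorem A states that $q_1+\dots+q_k=W_k-2a_k$.

**Lemma 5.** *Suppose the $g_i$ satisfy (7) and $\operatorname{ord}g_i=-\rho_i$. Then every $k\times k$ determinant of the form (6) on $Be_1$ has pole order at most $W_k$.*

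*Proof.* By Cauchy–Binet, the determinant is
$$\sum_{|I|=k}\Psi(u_I)\prod_{i\in I}g_i\prod_{\substack{i,i'\in I\\ i<i'}}(u_i-u_{i'})^2,$$
where $\Psi$ is a symmetric polynomial over $\Bbbk[[\lambda]]$. This proves the lemma for $\kappa=-1$.

Let $\kappa=1$. Group the indices into classes by the value $n=n_i$, and fix the number $k_n$ chosen from each class. Expand $\Psi$ times the factors joining different classes as a $\Bbbk[[\lambda]]$-combination of products $\prod_n\Psi_n$. Here $\Psi_n$ is a homogeneous symmetric polynomial over $\Bbbk$, of degree $d_n$, in the variables of class $n$.

In the dominant product every $d_n$ is even. Every other product arises from it by inserting variables, or by replacing variables with ones of larger $n$. Each such move raises the order by at least the number of even classes whose degree it changes. So the order rises by at least $\#\{n\text{ even}: d_n\text{ odd}\}$.

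For each product, the sum over $I$ factors over the classes. By (7), the factor of an even class has parity $k_n$ as a function of $\lambda$. Its termwise order bound has parity $d_n$, since the $\rho_i$ are even and $n-1$ is odd. So it gains a further order when $k_n+d_n$ is odd. The total gain is at least $o(I)$. ∎

## 5. A test pencil

The partition $\mathcal D(P)$ does not depend on $\Bbbk$. We may therefore assume that $\Bbbk$ has a valuation onto $\mathbb R$ that is trivial on $\mathbb Q$, for example by using Hahn series over $\mathbb C$. Give $\Bbbk((\lambda))$ the lexicographic valuation $\operatorname{val}$: first $\operatorname{ord}$, then the valuation of the leading coefficient. Write $\sim$ for equality of $\operatorname{val}$.

### 5.1. Construction

Form a tree $T$ by joining main vertices of successive sizes into a *spine*, and attaching each spare as a leaf:

- A spare matched in $S_*$ is attached to its partner.
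- Every other spare is called *free*. It is attached to the partner of its twin in $S_*$, or to the twin itself if the twin is a monomer.

No vertex carries two spares. Call an edge *weak* if it attaches a free spare or is a spine edge outside $\Gamma$. An edge of $T$ carries the monomial $t^d$.

Order the indices as follows: the heavy ones in the order of the steps, then the light ones at main vertices by decreasing size, then the free spares. Regard a light index $i$ as an *upgrade*, replacing one factor $\lambda$ by $t$ in its monomer. Redefine
$$\varepsilon(\text{new tile})=\varepsilon(\text{old tile})-\zeta_i,$$
where the $\zeta_i$ are very large and decrease with $i$. Give the weak dimers still much larger values of $\varepsilon$.

The *parameters* are the $\zeta_i$ and the values $\varepsilon(c)$ of the tiles not created by upgrades. Keep them $\mathbb Q$-linearly independent. Choose $\xi_c\in\Bbbk$ of valuation $\varepsilon(c)$, and let the *term* of a tile $c$ be $\xi_c$ times its monomial.

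Let $M_{\alpha\alpha}$ be the sum of the terms of the monomers at $\alpha$. On an edge $c$ of $T$, put the entries $\pm\sqrt{\xi_c}\,\tau^d$, with signs making $\Theta M\Theta$ hermitian. All other entries are zero. After rescaling the blocks by constants, this $M$ comes from an admissible pencil: modify $Z_0$ only in the entries between the $e_\alpha$.

### 5.2. The roots

The determinant $F$ is the signed sum of the terms of the tilings of $T$. We claim that the vertices of its Newton polygon for $\operatorname{val}$ are $S_0,\dots,S_*$, followed by the successive upgrades, and that no other tiling lies on the polygon.

Weak dimers do not occur on the polygon, by Lemma 3(a) and their large $\varepsilon$. Free spares are bare in all of $S_0,\dots,S_*$, by Lemma 1(b). Tiles created by upgrades are never optimal for $n>1$. So the part with $n>1$ is unchanged.

At slope $1$ plus an infinitesimal $\zeta\ge\zeta_r$, an optimal tiling has degree $r$. Undo its upgrades. Among the resulting tilings $S_*$ is the unique best one, because $\zeta$ is large. Upgrade $i$ then changes the cost by $\zeta-\zeta_i$. This proves the claim.

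The roots $t_i$ therefore have decreasing valuations, except that the two roots of an even pair have equal valuation and opposite leading terms. Hensel's lemma gives (R1).

### 5.3. The residues

Fix an index $i$ with vertex $\alpha$ of size $p$. Let $S$ be the tiling just before its step or upgrade, and $c$ the tile of $S$ at $\alpha$. Brackets denote products of terms evaluated at $t=t_i$. Only two tilings are dominant there, and only $S$ contains $c$. Hence
$$F_t\sim[S]/t_i,\qquad \operatorname{adj}(M)_{\alpha\alpha}\sim[S]/[c].$$
On $F=0$ the adjugate has rank one, so
$$g_i=-t_i^{-p_1}\,\frac{\operatorname{adj}_{1\alpha}\operatorname{adj}_{\alpha1}}{\operatorname{adj}_{\alpha\alpha}\,F_t}.\tag{8}$$
Since $T$ is a tree, the numerator is, up to sign, the product of the dimer terms on the path from $1$ to $\alpha$, times the square of the complementary principal minor.

Let $\ell_j=\xi_j\lambda+\xi'_jt$ be the diagonal entry of the $j$-th spare.

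**Main vertices.** If $\alpha$ is main, then $\ell_j(t_i)\sim\xi_j\lambda$ for all $j$, and $S$ gives the dominant term on each component of $T-\alpha$. Let $b_\alpha$ be the product of the $\xi$'s on the spine edges above $\alpha$. Bare spares cancel in (8), and we obtain
$$g_i\sim b_\alpha\,t_i^{1-p}\,[c]^{-1}\Big(\prod_{j\le s(p)}\xi_j\lambda\Big)^2\,[S^{>p}]^{-2}.\tag{9}$$
Upgrades preserve degrees, so $\operatorname{ord}g_i=-\rho_i$.

**Spares.** Let $\alpha$ be the $j$-th spare, attached to $\gamma$, and put $d=d(\alpha,\gamma)$. Let $U$ and $U'$ be the upper and lower components of $T-\{\alpha,\gamma\}$.

There is a tiling of degree $r$ that contains the dimer $\{\alpha,\gamma\}$ and no other weak tile. If $\alpha$ is not free, take $S_*$. If it is free, insert this dimer into $S_*$, putting $t$ on the twin if the twin loses its partner. This tiling has minimal degree on both $U$ and $U'$. Checking the three possible positions of $\gamma$ gives
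$$\operatorname{ord}_1F(U)+\operatorname{ord}_1F(U')=r-d,\qquad \operatorname{ord}_1Q_j=\delta_j,\tag{10}$$
where $Q_j=t^{(p_\gamma-p+d)/2}F(U)$.

Suppose $\alpha$ is free, with index $i$, and let $\xi$ be the coefficient of its weak dimer. No tile of $U$ or $U'$ involves $\zeta_i$. So the terms of $F(U)$, and those of $F(U')$, have distinct valuations at $t_i$. The dominant ones have minimal degree and contain no weak tile. Equations (8) and (10) give
$$-\operatorname{ord}g_i=p_\gamma+d+2\operatorname{ord}_1F(U)-2j=p+2\delta_j-2j=\rho_i .$$
Expanding $F=0$ at the leaf $\alpha$ gives
$$\ell_j(t_i)\sim\xi\,t_i^d\,F(U)F(U')\,[c]/[S],$$
which has order $1$. Note for later that $\xi$ occurs with exponent $1$ in the dominant terms of both $g_i$ and $\ell_j(t_i)$.

At every other root, one of the two terms of $\ell_j$ dominates and has order $1$. Since $N_1$ is a nonzero constant times $\ell_1\cdots\ell_s$, condition (R2) holds.

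### 5.4. The basis

The cofactor formula on $T$ gives
$$e'_j=\text{const}\cdot\frac{Q_j}{\ell_1\cdots\ell_j}\,e_1.$$
By independence of the parameters, $\ell_j$ divides neither an earlier $\ell_{j'}$ nor the leading form of $Q_j$. Put $\Phi_j(u)=\ell_1\cdots\ell_j/\lambda^j$, a unit of $B$.

Fix $k$ and let $j$ be the number of $\delta$'s smaller than $k$. Consider the $k$ vectors
$$u^ae_1\quad(0\le a<k-j),\qquad \lambda^{j'-\delta_{j'}}e'_{j'}\quad(1\le j'\le j).\tag{11}$$
Modulo $\lambda Be_1$, each has the form $\chi(u)\Phi_j(u)^{-1}e_1$, with $\chi\in\Bbbk[u]$ of degree less than $k$. **These polynomials $\chi$ are linearly independent**, because each successive spare introduces a new pole.

For $k=r$, it follows that (11) is a basis of $Be_1$. The span of the vectors in (R3) therefore contains $\lambda^{r-s-1}Be_1$, and hence contains $Re_1$.

The relations along the spine express each spine vector through $e_1$ and the spares attached above it. The relation at the $j$-th spare then gives
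$$\ell_je'_j\in Re_1+\sum_{j'<j}Re'_{j'}.$$
Since $R=\Bbbk[[\lambda]]+\ell_jR$, induction gives $\Lambda=Re_1+\sum_j\Bbbk[[\lambda]]e'_j$. This proves (R3).

### 5.5. The upper bound

**Proposition 6.** *We have $q_1+\dots+q_k\le W_k-2a_k$.*

*Proof.* Regular pencils form a nonempty open subset of an affine space. Pass to the finite étale cover that labels the roots of the edge polynomials. Define $g'_i$ like $g_i$, with $z$ in place of $1$. The Laurent coefficients of $g_i$ and $g'_i$ are regular functions, so both orders are upper semicontinuous.

Since the residues have rank one,
$$g_ig'_i=\pm\, t_i^{-2p_z}\,N_1\bar N_1/F_t^2\quad\text{at }t=t_i.$$
This has constant order by (R1) and (R2). Hence each of the two orders is locally constant. By §5.3, every regular pencil has $\operatorname{ord}g_i=-\rho_i$ for a suitable labelling.

Now apply (R3), (5) and Lemma 5 to a generic pencil. ∎

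## 6. Twisting the even pairs

Keep the test pencil. Each even pair has the form $J=\{i,\bar\imath\}$. Let $\beta$ act on its two lines by $b_J+b'_J\lambda$ and $b_J-b'_J\lambda$, and by $1$ on all lines with odd $n_i$. Then $\beta$ is self-adjoint and commutes with $t$ and $Y$.

**Lemma 7.** *For generic scalars $b_J,b'_J$, the dual of $\Lambda$ for $h(\cdot,\beta\,\cdot)$ is a sublattice of $\Lambda$, and $t$ has type $P$ on the quotient.*

*Proof.* Fix $i$ with $n=n_i$ even. Its pivot $\alpha$ is bad and has length $n$. Put $m=\operatorname{ord}_nF$.

Duality for the assignment problem, followed by symmetrization, gives real numbers $\varphi_\gamma$ with
$$\operatorname{ord}_nM_{\gamma\gamma'}\ge\varphi_\gamma+\varphi_{\gamma'},\qquad \sum_\gamma2\varphi_\gamma=m.$$
We have $2\varphi_\gamma\le n$ for good $\gamma$, and $2\varphi_\gamma\le n+1$ for bad $\gamma$. Also $2\varphi_\alpha=n$, because $\alpha$ is bare in an optimal tiling.

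Let $\sigma=nd/2-\varphi_\gamma-\varphi_{\gamma'}\ge0$ be the slack of an edge. Put $\psi_\gamma=\varphi_\gamma$ for good $\gamma$, and $\psi_\gamma=n/2-\varphi_\gamma$ for bad $\gamma$. For every directed edge $\gamma\to\gamma'$,
$$\psi_\gamma\le\max(\psi_{\gamma'},\tfrac12)+\sigma .$$
Indeed, if $\gamma'$ is good then $\sigma\ge\psi_\gamma-\psi_{\gamma'}$. If $\gamma'$ is bad and $d=1$, then $\psi_\gamma\le\psi_{\gamma'}$. In the remaining cases $\sigma\ge\psi_\gamma-\frac12$.

Let $\Sigma$ be the total slack on the path from $\gamma$ to $\alpha$. Since $\psi_\alpha=0$, iteration gives $\varphi_\gamma-\Sigma\le\frac12$ for good $\gamma$. The cofactor formula gives
$$\operatorname{ord}\operatorname{adj}_{\gamma\alpha}(t_i)\ge m-\varphi_\alpha-\varphi_\gamma+\Sigma .$$
The left side is an integer, because $n$ is even. So it is at least $m-n/2$ for good $\gamma$, and at least $m-n$ for bad $\gamma$. The same bounds hold for $\operatorname{adj}_{\alpha\gamma}$.

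Both $\operatorname{adj}_{\alpha\alpha}$ and $F_t$ have order $m-n$. Consider an entry of $\operatorname{Res}_i(M^{-1})/t_i'$, and let $\mu\in\{0,1,2\}$ count the bad sizes among its row and column. By the rank-one identity, this entry has order at least $1-\mu n/2$. By (3), the same holds for $\operatorname{Res}_i(\Theta Z^{-1}\Theta)/t_i'$.

Let $H_\beta$ be the Gram matrix of the twisted form. By (4), each entry of $\Theta(H_\beta-A^{-1})\Theta$ has $\tau$-order greater than $-\mu$. This order is congruent to $\mu$ modulo $2$, so it is nonnegative. Thus $\Theta H_\beta\Theta$ is integral over $\Bbbk[[\tau]]$.

Order the basis by decreasing size. The leading principal minors of $\Theta H_\beta\Theta$ that end at a change of size are units when $\beta=1$, and hence for generic $b_J,b'_J$. Take the block triangular decomposition and conjugate its triangular factors by $\Theta^{\pm1}$. They remain integral, so
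$$H_\beta=G\,\Theta^{-2}G'$$
with $G,G'$ invertible over $\Bbbk[[\tau]]$. Hence $H_\beta$ has the elementary divisors of $\Theta^{-2}$. ∎

The twisted form therefore gives another commuting pair with $x$ of type $P$. The module $\Lambda$ is unchanged. Each $g_i$ is replaced by $\beta_ig_i$, so Lemma 5 still applies.

## 7. Proof of the theorems

### Proof of Theorem A

By Proposition 6, it remains to prove the lower bound. The vectors (11) come from vectors of $\Lambda$ by dividing by powers of $\lambda$ of total exponent $a_k$. So it suffices to show that their Gram determinant has pole order $W_k$ for a generic twist.

By Lemma 5, we may change these vectors modulo $\lambda Be_1$. By §5.4 and Cauchy–Binet, we must therefore show that
$$\Delta=\sum_{|I|=k}T_I\prod_{i\in I}\beta_i,\qquad T_I=\prod_{i\in I}\frac{g_i}{\Phi_j(u_i)^2}\prod_{\substack{i,i'\in I\\ i<i'}}(u_i-u_{i'})^2,$$
has pole order at least $W_k$.

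Say that $I$ *splits* an even pair if it contains exactly one of its members. Both members have the same $(n_i,\rho_i)$. So we can choose a maximizer $I_0$ of $W$ that splits at most one pair for each even $n$.

Regard $\Delta$ as a polynomial in the $b_J,b'_J$. Extract the coefficient of the monomial consisting of:

- $b_J^2$ for each pair contained in $I_0$;
- for each pair split by $I_0$, the factor $b'_J$ if $\kappa=1$, or $b_J$ if $\kappa=-1$.

Only sets $I$ that meet every even pair in as many elements as $I_0$ contribute.

Exchanging the members of a split pair multiplies $T_I$ by $-\kappa$, up to terms of higher valuation. This follows from (7), since $\rho_i$ is even. So the two choices add up in the extracted coefficient.

The coefficient is thus a sum over the possible sets of indices with odd $n_i$. Each summand has the valuation of $\lambda^{o(I)}T_I$, whose pole order is $W(I)$. It remains to prove that these summands cannot cancel.

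**Claim.** *If $|I|=|I'|$ and the two sets differ at an index with odd $n_i$, then $\operatorname{val}T_I\ne\operatorname{val}T_{I'}$.*

The infinitesimal part of $\operatorname{val}T_I$ is a rational linear form in the parameters. It suffices to find one parameter whose coefficients in the two forms differ. Since the valuations of the roots decrease, $T_I$ has the valuation of the product of the factors
$$g_i\,\Phi_j(u_i)^{-2}\,u_i^{2\#\{i'\in I:\ i'<i\}},\qquad i\in I.$$

*Case 1: the sets differ at a free spare.* By §5.3, the parameter of its weak dimer occurs with coefficient $1$ or $-1$ in its own factor. It occurs in no other factor.

*Case 2: they agree on free spares but differ at a light index.* Let $i$ be the last such index, say $i\in I$, and use the notation of (9). The factors with index above $i$ agree for $I$ and $I'$. Those with index below $i$ do not involve $\zeta_i$.

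The set $I$ omits some index smaller than $i$. So it contains at most $i-2=w(S)-1$ of them. By (9), the coefficient of $\zeta_i$ in the factor of $i$ is at most
$$1-p-w(c)-2w(S^{>p})+2\big(w(S)-1\big)=w(c)+2w(S^{<p})-p-1 .$$
Here $S^{<p}=S_*^{<p}$, and $w(c)\le1$, with equality only if $\alpha$ is bad. By Lemma 2 the coefficient is negative.

*Case 3: they agree on all light indices.* Then their light factors agree. Choose $i\in I\setminus I'$ with $n_i$ odd, exchanging $I$ and $I'$ if necessary. Use the parameter $\varepsilon(c)$, where $c$ is the bare tile at the pivot $\alpha$.

By Lemma 1(b), $c$ is present before step $i$ and absent afterwards. So $\varepsilon(c)$ occurs in $\operatorname{val}t_i$ with coefficient $1$, and in no other heavy root. Every earlier step avoids $\alpha$ and its twin, and so lies entirely above or entirely below $\alpha$. Exactly $w(S^{>p})$ earlier indices lie above, and $w(S^{<p})$ lie below.

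By (9), an earlier index below $\alpha$ contributes $-2$ to the coefficient of $\varepsilon(c)$. All other heavy indices except $i$ contribute $0$. The heavy factors of $I$ therefore contribute in total
$$-p-2w(S^{>p})+2\#\{i'\in I:\ i'<i,\ i'\text{ above }\alpha\}\le-p .$$
Those of $I'$ contribute at least $-2w(S^{<p})$, which exceeds $-p$ by Lemma 2.

This proves the Claim and Theorem A. ∎

### Proof of Theorem B

For odd $n_i$, formula (1) gives $\rho_i\equiv p_\alpha+f_\alpha-1\pmod2$. This is odd if $\kappa=1$ and even if $\kappa=-1$. For even $n_i$, the number $\rho_i$ is even. By Theorem A, $q_1+\dots+q_k$ has the parity of $k$ in the orthogonal case, and is even in the symplectic case. So all nonzero parts of $\mathcal D(P)$ are good.

We have shown that, for a generic twist, $W_k$ is the largest pole order of a $k\times k$ minor of the form on $Be_1$. By the Smith normal form, the differences $W_k-W_{k-1}$ are weakly decreasing. Moreover,
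$$q_k=(W_k-W_{k-1})-2(k-1)+2\,\#\{j:\delta_j<k\}.$$
Successive $\delta_j$ differ by at least $2$, so $q_{k+2}\le q_k-2$ whenever $k+2\le r$. Thus every nonzero part has multiplicity at most $2$.

Conversely, consider a nilpotent element whose parts are all good and have multiplicity at most $2$. Its parts have the same parity, so its Dynkin grading is even. Its reductive centralizer is a product of copies of $\mathrm O_1$ and $\mathrm O_2$, whose Lie algebra is toral. By Panyushev's criterion, the element is self-large. This identifies the image of $\mathcal D$ and proves that $\mathcal D\circ\mathcal D=\mathcal D$. ∎

## References

[ABG] M. Akian, R. Bapat, S. Gaubert, *Perturbation of eigenvalues of matrix pencils and the optimal assignment problem*, C. R. Math. Acad. Sci. Paris 339 (2004).

[Ba] R. Basili, *On the maximum nilpotent orbit which intersects the centralizer of a matrix*, arXiv:1710.03588.

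[Bo] N. Bonnel, *Aubert duality and co-tempered Langlands data*, arXiv:2607.07512.

[CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[IK] A. Iarrobino, L. Khatami, *Bound on the Jordan type of a generic nilpotent matrix commuting with a given matrix*, J. Algebraic Combin. 38 (2013).

[IKM] J. Irving, T. Košir, M. Mastnak, *A proof of the Box Conjecture for commuting pairs of matrices*, arXiv:2403.18574.

[KL] D. Kazhdan, G. Lusztig, *Fixed point varieties on affine flag manifolds*, Israel J. Math. 62 (1988).

[Ko] T. Košir, *Jordan types for pairs of commuting nilpotent matrices: A survey*, arXiv:2606.02026.

[KO] T. Košir, P. Oblak, *On pairs of commuting nilpotent matrices*, Transform. Groups 14 (2009); arXiv:0712.2813.

[Ob] P. Oblak, *The upper bound for the index of nilpotency for a matrix commuting with a given nilpotent matrix*, Linear Multilinear Algebra 56 (2008), 701–711.

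[Pa] D. Panyushev, *Two results on centralisers of nilpotent elements*, J. Pure Appl. Algebra 212 (2008), 774–779.
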